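\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand*{\mc}[1]{\mathcal{#1}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\Aff}{\mathbb{A}}
\newcommand*{\Gm}{\mathbb{G}_m}
\newcommand*{\MM}{\mathbf{M}}
\newcommand*{\al}{\underline{\alpha}}
\newcommand*{\be}{\underline{\beta}}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
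\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Moduli of Bundles with Arbitrary Decorations]
{Moduli of Vector Bundles with Arbitrary Decorations on a Smooth Projective Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Beck constructed projective moduli spaces of decorated swamps, i.e., of vector bundles with a global tensor field and a tensor over a fixed point, under a bound on the local stability parameter. We replace the two tensors by an arbitrary projective morphism to the stack of vector bundles on which the scalars act trivially. Such a decoration has a numerical invariant $h$, defined by means of Hecke modifications. We show that for every parameter $\delta$ with $h\delta<1$ the semistable objects have a projective moduli space as soon as they are bounded, and that the natural line bundle on it is ample over the Jacobian. For the latter statement the bound cannot be raised. The result contains Beck's theorem, with a larger range of parameters, and also applies to differential operators, correspondences and local decorations of any order.
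\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Many moduli problems on a smooth complex projective curve $X$ concern a vector bundle $E$ together with a datum that varies in a projective scheme. Schmitt \cite{Schmitt} treated the case of a swamp, where the datum is a non-zero homomorphism $\phi:E_\rho\to L$ from an associated bundle to a line bundle. Beck \cite{Beck} added a linear form $s$ on the fiber of a second associated bundle $E_\sigma$ over a point $x_0$. Stability then depends on two parameters $\delta_1$ and $\delta_2$. His main theorem asserts that the (projective) coarse moduli space of (semi-)stable decorated swamps exists if $a_2\delta_2<1$, where $a_2$ is the number of tensor factors used to realize $\sigma$. Variants were later developed for tuples of bundles and principal bundles \cite{Beck2}, and for generalized parabolic structures \cite{Munoz}. All these constructions use the explicit shape of the decoration to set up a problem of geometric invariant theory (GIT).

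A second approach works directly with stacks \cite{Heinloth,HL,AHH}. It was applied to gauged maps by Halpern-Leistner and Fernandez Herrero \cite{HF}. Its input is the positivity of a line bundle on affine Grassmannians. Its output is a proper algebraic space, but no ample line bundle.

We prove that positivity on affine Grassmannians also gives projectivity, whatever the decoration is. For us a \emph{decoration} is a stack $\mc{M}$, proper over the stack of vector bundles, with a relatively ample line bundle $\mc{N}$. As in \cite{Beck} the scalars are required to act trivially, but no description by tensors is assumed. The \emph{Hecke constant} $h$ measures how negative $\mc{N}$ can be on complete families of Hecke modifications of a fixed bundle. Theorem~\ref{main_thm} says that for $h\delta<1$ boundedness is the only obstruction to a projective moduli space of $\delta$-semistable objects, and it identifies an ample line bundle.

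For decorated swamps this gives Beck's theorem with $a_2$ replaced by the largest difference between two entries of a weight of $\sigma$. For flags this is the usual condition on parabolic weights (see \cite[\S7.1]{Beck} and \cite{Heinloth}). The theorem applies equally to decorations which are not $\mc{O}_X$-linear, to decorations which relate different points of $X$, and to closed substacks and finite covers of all of these.

The proper moduli space is obtained by the method of \cite{HL,HFJ,HF}. The main new step is an inequality of Bogomolov type for arbitrary decorations (Theorem~\ref{thm:inequality}). We prove it by degenerating a family along a general subbundle of corank one and degree $-m$, and comparing the resulting weights for consecutive values of $m$. The idea of deriving positivity from stability goes back to Cornalba--Harris \cite{CH}, and that of deducing projectivity from the Nakai--Moishezon criterion to Koll\'ar \cite{Kollar}. Our use of Harder--Narasimhan filtrations over the base and of twisted families follows the work of Codogni--Patakfalvi \cite{CP} and Xu--Zhuang \cite{XZ} on Fano varieties.

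\subsection*{Notation and Conventions}
We fix a point $x_0\in X$ and a very ample line bundle $\mc{O}_X(1)$. The stack of vector bundles of rank $r$ and degree $d$ on $X$ is denoted by $\Bun$. Line bundles on stacks are taken with rational coefficients and are written additively. Pullbacks along projections are often suppressed. The letter $C$ stands for a smooth connected projective curve. For a bundle $E$ on $C\times X$ we write $E_c:=E_{|\{c\}\times X}$ and $E^x:=E_{|C\times\{x\}}$. An open subset is \emph{big} if its complement has codimension at least two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
This section collects the results on vector bundles and on stacks that will be used later.

\subsection{Weighted Flags and Lattices}
A \emph{weighted flag} $(E_\bullet,\al)$ of a vector bundle $E$ consists of subbundles $0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_{k+1}=E$ and a vector $\al\in\QQ_{\ge0}^k$. Steps of weight zero may be omitted. We set $|\al|:=\sum_j\alpha_j$ and
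\[
 M(E_\bullet,\al):=\sum_{j=1}^k\alpha_j\big(d\rk(E_j)-r\deg(E_j)\big)\,.
\]
The flag is \emph{integral} if $r\al\in\ZZ^k$. In this case we put $\gamma_j:=r(\alpha_1+\dots+\alpha_{j-1})$ and define the \emph{Rees bundle}
\[
 \sum_{j=1}^{k+1}\tau^{\gamma_j}E_j[\tau]\subset E[\tau,\tau^{-1}]
\]
on $\Aff^1\times X$. Its fiber over $\tau=0$ is $\bigoplus_jE_j/E_{j-1}$, and $\Gm$ acts on the summands with weights $\gamma_j$.

Let $R$ be a discrete valuation ring with uniformizer $\varpi$. The local ring of $X_R$ at the generic point of the special fiber is again a discrete valuation ring. The extensions to $X_R$ of a vector bundle on the generic fiber correspond bijectively to the \emph{lattices} over this ring in its generic stalk. A semistable bundle has a semistable extension. Both facts are due to Langton \cite{Langton}.

Let $V$ be a vector bundle on $C$ and let $\underline{s}\in\QQ^{\rk(V)}$ be the vector of its Harder--Narasimhan slopes. For a representation $\rho$ the Harder--Narasimhan slopes of $V_\rho$ are the numbers $\langle\chi,\underline{s}\rangle$, where $\chi$ runs through the weights of $\rho$ (see \cite{RR}). Harder--Narasimhan filtrations are compatible with finite covers of $C$.

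\subsection{Hecke Modifications}
\label{subsec:hecke}
On $\Bun$ we consider the line bundle
\[
 \mc{D}:=-\det R\Gamma(X,E)+\frac{\chi(E)}{r}\det E_{|\{x_0\}}\,,
\]
on which the scalars act trivially. If $E$ is a bundle on $C\times X$ with $\deg(E^x)=0$, then
\begin{equation}\label{eq:degD}
 \deg\det R\pr_{C*}E(m)=-\deg_C\mc{D}\qquad\text{for all }m\,.
\end{equation}

For a bundle $F$ of rank $r$ and degree $d+e$ let $\Quot_F$ be the projective scheme of subsheaves $E\subset F$ of colength $e$. It maps to $\Bun$, and the divisor of $\det E\to\det F$ defines a morphism $\Quot_F\to\Sym^eX$. On a fiber of this morphism $\mc{D}$ is isomorphic to $\det H^0((F/E)(m))$ for every $m$. By Grothendieck's embedding, $\mc{D}$ is therefore ample on the fibers.

\subsection{Good Moduli Spaces}
Let $\mc{X}$ be an algebraic stack, locally of finite type over $\CC$ and with affine diagonal. A \emph{filtration} of a point $\xi$ is a morphism $f:\Theta=[\Aff^1/\Gm]\to\mc{X}$ with $f(1)=\xi$. For a line bundle $\mc{L}$ one defines $\mu_{\mc{L}}(f)$ by
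\begin{equation}\label{eq:mu}
 f^*\mc{L}=\tau^{-\mu_{\mc{L}}(f)}\mc{L}_\xi[\tau]\,.
\end{equation}
Thus $\Gm$ acts on $\mc{L}_{f(0)}$ with weight $-\mu_{\mc{L}}(f)$. The point $\xi$ is semistable if $\mu_{\mc{L}}(f)\ge0$ for all its filtrations. Given a rational quadratic norm on graded points, we set $\nu(f):=-\mu_{\mc{L}}(f)/\|f\|$.

\begin{prop}[Halpern-Leistner, {\cite[Theorem B]{HL}}, see also {\cite[\S2]{HFJ}}]\label{prop:HL}
Assume the following.
\begin{enumerate}
\item Let $R$ be a complete discrete valuation ring and let $S$ be $\Spec R[\tau]$ or $\Spec R[\tau,\tau']/(\tau\tau'-\varpi)$, with the standard $\Gm$-action and the closed fixed point $o$. Every morphism $[(S\setminus o)/\Gm]\to\mc{X}$ extends to $[\Sigma/\Gm]$ for an integral $\Gm$-scheme $\Sigma$ which is projective over $S$ and isomorphic to $S$ over $S\setminus o$, in such a way that $\mc{L}$ is ample on the fiber $\Sigma_o$ and all fixed points of $\Sigma_o$ have the same norm.
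\item For every quasi-compact open $\mc{X}'\subset\mc{X}$ there is a quasi-compact open $\mc{X}''\subset\mc{X}$ with this property: if $f$ is a filtration of a geometric point of $\mc{X}'$ and $\nu(f)>0$, then the point has a filtration $f'$ with $\nu(f')\ge\nu(f)$ and $f'(0)\in\mc{X}''$.
\item $\mc{X}$ satisfies the existence part of the valuative criterion for properness.
\end{enumerate}
Then the semistable locus is open, and every unstable point has a filtration maximizing $\nu$, which is unique up to rescaling. If the semistable locus is quasi-compact, it has a proper good moduli space.
\end{prop}
Condition (1) implies the strict $\Theta$- and S-monotonicity required in \cite{HL}, as explained in \cite[\S1.2]{HF}. Condition (2) is HN-boundedness.

\begin{prop}[{\cite[Theorems 4.16, 6.6, 10.3]{Alper}, \cite[Theorems A, A.8 and Lemma 3.24]{AHH}}]\label{prop:gms}
Let $\mc{U}$ be a stack of finite type over $\CC$ with affine diagonal, and let $\mc{U}\to\MM$ be a proper good moduli space.
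\begin{enumerate}
\item The morphism $\mc{U}\to\MM$ is surjective, closed, and universal for maps to algebraic spaces. Each fiber contains a unique closed point. This point has a reductive stabilizer and is the limit of a filtration of any point of the fiber.
\item A line bundle descends to $\MM$ if the stabilizers of all closed points act trivially on it.
\item For every discrete valuation ring $R$, every morphism $\Theta_R\setminus o\to\mc{U}$ extends to $\Theta_R$.
\item Every morphism $C\to\MM$ lifts to $\mc{U}$ after a finite cover of $C$.
\end{enumerate}
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable Decorated Bundles}
We now define decorations, stability and the Hecke constant. The section ends with the main theorem.

\subsection{Decorations}
\begin{mydef}
A \emph{decoration} is a pair $(\mc{M},\mc{N})$, where $\mc{M}\to\Bun$ is a proper morphism, representable by schemes, and $\mc{N}$ is a relatively ample line bundle. We require that for every $S\to\Bun$ the scalar automorphisms of the bundle act trivially on $\mc{M}\times_{\Bun}S$ and on $\mc{N}$. A morphism $\xi:S\to\mc{M}$ is a \emph{family of decorated bundles}.
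\end{mydef}
If the scalars act on $\mc{N}$ with a fixed non-zero weight, we tacitly correct $\mc{N}$ by a multiple of $\det E_{|\{x_0\}}$. The bundle of a family can be tensored with a line bundle from $S$ without changing $\xi^*\mc{N}$ or $\xi^*\mc{D}$.

\subsection{Stability and S-Equivalence}
Let $\xi$ be a decorated bundle and $(E_\bullet,\al)$ an integral weighted flag of the underlying bundle. By properness the Rees bundle lifts uniquely to a filtration of $\xi$, the \emph{Rees family}. Up to adding a constant to the $\gamma_j$, all filtrations arise in this way. We denote the fiber over $0$ by $\gr\xi$ and the number defined in \eqref{eq:mu} by $\mu_{\mc{L}}(E_\bullet,\al,\xi)$. Both notions extend to rational $\al$ by rescaling. One has $\mu_{\mc{D}}=M$.

\begin{mydef}
Let $\delta\in\QQ_{>0}$ and $\mc{L}_\delta:=\mc{D}+\delta\mc{N}$. A decorated bundle $\xi$ is \emph{$\delta$-\textup{(}semi-\textup{)}stable} if
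\[
 \mu_{\mc{L}_\delta}(E_\bullet,\al,\xi)=M(E_\bullet,\al)+\delta\mu_{\mc{N}}(E_\bullet,\al,\xi)\;(\ge)\;0
\]
for all weighted flags with $\al\ne0$. Here $(\ge)$ means $\ge$ for semistability and $>$ for stability. A weighted flag of a semistable $\xi$ is \emph{critical} if equality holds. \emph{S-equivalence} is generated by isomorphisms and by $\xi\sim\gr\xi$ for critical flags.
\end{mydef}

We say that the decoration has \emph{bounded weights} if $|\mu_{\mc{N}}(E_\bullet,\al,\xi)|\le K|\al|$ with a constant $K$ independent of $\xi$ and of the flag.

\subsection{The Hecke Constant}
\begin{mydef}
A family $\xi:C\to\mc{M}$ is a \emph{Hecke curve} if its bundle is trivial on $C\times U$ for some dense open $U\subset X$. The \emph{Hecke constant} $h\in[0,\infty]$ is the infimum of all $t\ge0$ such that $\deg\xi^*\mc{N}+t\deg\xi^*\mc{D}\ge0$ for all Hecke curves.
\end{mydef}

\begin{thm}\label{main_thm}
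Let $(\mc{M},\mc{N})$ be a decoration with Hecke constant $h$, and let $h\delta<1$. The $\delta$-semistable decorated bundles form an open substack $\mc{U}\subset\mc{M}$. It has a projective good moduli space $\MM$ if and only if it is quasi-compact, and this holds whenever the weights are bounded. In that case:
\begin{enumerate}
\item $\MM$ is the coarse moduli space of S-equivalence classes of $\delta$-semistable decorated bundles. It contains the coarse moduli space of $\delta$-stable ones as an open subscheme.
\item $\mc{L}_\delta$ descends to $\MM$ and is ample relative to $\det:\MM\to\Jac^d$.
\end{enumerate}
\end{thm}
The proof is prepared in the next two sections and completed in Section~\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proper Moduli Space}
We first construct $\MM$ as an algebraic space. In this section points may be defined over any algebraically closed extension of $\CC$.

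Call a line bundle on $\mc{M}$ with trivial action of the scalars \emph{Hecke-ample} if for every $F$ it is relatively ample for
\[
 \mc{M}\times_{\Bun}\Quot_F\to\Sym^eX\,.
\]
The case $e=0$ shows that it is then relatively ample over $\Bun$. If $h\delta<1$, then $\mc{L}_\delta$ is Hecke-ample. Indeed, all curves in a fiber of the above morphism are Hecke curves. So on this fiber $\mc{L}_{\delta'}$ is nef for some $\delta'>\delta$. It is ample for small $\delta'>0$ by \S\ref{subsec:hecke}, and $\mc{L}_\delta$ is a convex combination of the two.

\subsection{Estimates for the Weights}
\begin{lemma}\label{lem:PL}
Let $\mc{L}$ be Hecke-ample, let $\xi$ be a family over a Noetherian affine scheme $S$, and let $E_\bullet$ be a flag of subbundles of its bundle. There are finitely many rational linear forms $\chi_i$ and open subsets $S_i\subset S$ such that
\[
 \mu_{\mc{L}}(E_{\bullet,p},\al,\xi_p)=\max\{\chi_i(\al)\,|\,p\in S_i\}\qquad\text{for all }p\in S\,.
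\]
If $S$ is reduced, $\al$ is integral and this number does not depend on $p$, then the Rees families form a family over $S\times\Aff^1$.
\end{lemma}
\begin{proof}
The sheaf $\sum_j\tau_1\cdots\tau_{j-1}E_j[\tau_1,\dots,\tau_k]$ is a $\Gm^k$-equivariant family of bundles over $S\times\Aff^k$. The pullback of $\mc{M}$ to $S\times\Aff^k$ is embedded into a projective space by finitely many homogeneous sections of some multiple $n\mc{L}$. Over $S\times\Gm^k$ the family $\xi$ defines a section of this pullback. Its coordinates have the form $\tau^{-v_i}s_i$ with $v_i\in\ZZ^k$ and $s_i\in H^0(S,n\xi^*\mc{L})$. The Rees families arise from the substitution $\tau_j=\tau^{r\alpha_j}$. Hence the formula holds with $\chi_i(\al)=\langle v_i,r\al\rangle/n$ and $S_i=\{s_i\ne0\}$. If the maximum is a constant $\mu$ and $S$ is reduced, then after multiplication by $\tau^{n\mu}$ the coordinates are regular on $S\times\Aff^1$ and have no common zero.
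\end{proof}

The next lemma is a form of the filling construction in \cite{HFJ,HF}.

\begin{lemma}\label{lem:extension}
Let $S$ be one of the surfaces in Proposition~\ref{prop:HL}, or $\Aff^2$ with the action of $\Gm^2$, and let $o$ be the closed fixed point. Let $\xi$ be an equivariant family over $S\setminus o$ and let $\mc{L}$ be Hecke-ample. Denote by $\bar{E}$ and $\bar{\mc{L}}$ the reflexive extensions of its bundle and of $\xi^*\mc{L}$. Then $\xi$ extends to an integral equivariant projective modification $p:\Sigma\to S$ centered at $o$, such that:
\begin{enumerate}
\item The bundle on $\Sigma\times X$ agrees with $p^*\bar{E}$ near the generic point of each fiber over $\Sigma$.
\item $\xi^*\mc{L}$ is $p$-ample, and $\xi^*(n\mc{L})=I\cdot p^*(n\bar{\mc{L}})$ for some $n>0$ and an invariant ideal $I\subset\mc{O}_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\bar{E}$ is locally free outside finitely many closed points. Using homogeneous sections of $\bar{E}^\vee(m)$ for $m\gg0$, we find a homomorphism $\bar{E}\to F:=\mc{O}_X(m)^{\oplus r}$ which is equivariant for a diagonal action on $F$ and bijective at the generic point of $\{o\}\times X$. Every non-empty closed invariant subset of $S$ contains $o$. So the determinant vanishes on no fiber, and it defines a morphism $S\to\Sym^eX$. The scheme
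\[
 \mc{M}\times_{\Bun}\Quot_F\times_{\Sym^eX}S
\]
is projective over $S$, with $\mc{L}$ relatively ample, and $\xi$ defines a section over $S\setminus o$. Let $\Sigma$ be its closure. Outside the divisor of the determinant both bundles in (1) coincide with $F$. For $n\gg0$ the sheaf $p_*\xi^*(n\mc{L})$ generates $\xi^*(n\mc{L})$. It is torsion free with reflexive hull $n\bar{\mc{L}}$, which proves (2).
\end{proof}

We will use the lemma as follows. Let $u:\Spec R\to S$ be an arc through $o$ whose generic point lies in $S\setminus o$. The lattice $u^*\bar{E}$ defines a family $\xi_u$ over $R$. Lifting $u$ to $\Sigma$ we obtain
\begin{equation}\label{eq:arc}
 \xi_u^*\mc{L}=\varpi^{\ord(u^*I)/n}\,u^*\bar{\mc{L}}\,.
\end{equation}

\begin{lemma}\label{lem:estimate}
Let $\mc{L}$ be Hecke-ample and $\mc{M}'\subset\mc{M}$ open and quasi-compact. There is a constant $K$ such that for all $\xi\in\mc{M}'$, all flags and all $\al,\be\in\QQ^k_{\ge0}$
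\[
 \mu_{\mc{L}}(E_\bullet,\al+\be,\xi)\ge\mu_{\mc{L}}(E_\bullet,\al,\xi)-K|\be|\,.
\]
In particular $\mu_{\mc{L}}(E_\bullet,\be,\xi)\ge-K|\be|$.
\end{lemma}
\begin{proof}
Choose $m$ such that $E(m)$ is globally generated for all points of $\mc{M}'$. Take a list of general sections of $E(m)$, and let $E'_j$ be the subbundle generically generated by the first $r-\rk(E_j)$ of them. Over the generic point of $X$ there is a splitting $E=\bigoplus W_i$ with $E_j=\bigoplus_{i\le j}W_i$ and $E'_j=\bigoplus_{i>j}W_i$. Give $E'_j$ the weight $\beta_j$ and let $\mu'$ be the value of $\mu_{\mc{L}}$ on this flag. The degrees of the $E'_j$ are bounded below, so these flags form a bounded family. Lemma~\ref{lem:PL} gives $\mu'\le K|\be|$.

We may assume that $\al$ and $\be$ are integral. Set $\mu:=\mu_{\mc{L}}(E_\bullet,\al+\be,\xi)$. The Rees families of $(E_\bullet,\al+\be)$ in a variable $\tau_1$ and of $(E'_\bullet,\be)$ in a variable $\tau_2$ glue to a family over $\Aff^2\setminus o$, and $\bar{\mc{L}}$ is generated by $\tau_1^{-\mu}\tau_2^{-\mu'}\mc{L}_\xi$. On the diagonal the lattice of $\bar{E}$ is spanned by the $\tau^{e_j}W_j$ with
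\[
 e_j=r\sum_{i<j}(\alpha_i+\beta_i)+r\sum_{i\ge j}\beta_i=r\sum_{i<j}\alpha_i+r|\be|\,.
\]
Up to a scalar this is the lattice of the Rees bundle of $(E_\bullet,\al)$. Now \eqref{eq:arc} gives $\mu_{\mc{L}}(E_\bullet,\al,\xi)\le\mu+\mu'$.
\end{proof}

Suppose $h\delta<1$. Choosing $\delta'>\delta$ with $h\delta'<1$ we can write
\begin{equation}\label{eq:split}
 \mc{L}_\delta=\mc{L}'+\epsilon\mc{D}\,,\qquad\mc{L}':=\tfrac{\delta}{\delta'}\mc{L}_{\delta'}\,,\quad\epsilon:=1-\tfrac{\delta}{\delta'}>0\,.
\end{equation}
Since $M$ is linear in the weights, Lemma~\ref{lem:estimate} for $\mc{L}'$ implies:

\begin{cor}\label{cor:deep}
Let $h\delta<1$ and let $\mc{M}'$ be as above. There is an integer $d_1$ such that
\[
 \mu_{\mc{L}_\delta}(E_\bullet,\al+\be,\xi)\ge\mu_{\mc{L}_\delta}(E_\bullet,\al,\xi)+|\be|
\]
for all $\xi\in\mc{M}'$, provided that $\beta_j=0$ whenever $\deg(E_j)\ge d_1$.
\end{cor}

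\subsection{Construction of the Moduli Space}
\begin{prop}\label{prop:proper}
Let $h\delta<1$. Then $\mc{U}$ is open, and a weighted flag of $\xi\in\mc{U}$ is critical if and only if $\gr\xi\in\mc{U}$. If $\mc{U}$ is quasi-compact, it has a proper good moduli space $\MM$ to which $\mc{L}_\delta$ descends, and Theorem~\ref{main_thm}\,\textup{(1)} holds in the category of algebraic spaces.
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop:HL} with $\|f\|^2=\sum_j\gamma_j^2\rk(E_j/E_{j-1})$. This norm only depends on the weights at the generic point of $X$, so condition (1) follows from Lemma~\ref{lem:extension}. Condition (3) holds for $\Bun$ and hence for $\mc{M}$.

For (2), let $\nu(f)>0$. After rescaling we shift the $\gamma_j$ to have trace zero, which does not decrease $\nu$. Then
\[
 \|f\|^2=r\sum_{i,j}\alpha_i\alpha_j\rk(E_{\min(i,j)})\big(r-\rk(E_{\max(i,j)})\big)
\]
is increasing in each $\alpha_j$. By Corollary~\ref{cor:deep}, omitting the steps of degree less than $d_1$ does not decrease $\nu$. The remaining flags form a bounded family, and so do their limits. Thus Proposition~\ref{prop:HL} applies.

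Every one-parameter group of automorphisms of a semistable point acts trivially on $\mc{L}_\delta$, because both the group and its inverse define filtrations. So $\gr\xi\in\mc{U}$ implies that the flag is critical. Conversely, let $\lambda$ be a critical filtration and suppose that $\gr\xi$ is unstable. Its maximizing filtration $\lambda'$ is unique, and therefore compatible with the grading. It thus defines a refinement of $E_\bullet$, on which $n\lambda+\lambda'$ is a system of increasing weights for $n\gg0$. Use the coordinates in the proof of Lemma~\ref{lem:PL} for the refined flag. The non-zero coordinates of $\gr\xi$ are those non-zero coordinates of $\xi$ for which $\chi_i(\lambda)$ is maximal. For $n\gg0$ this gives the contradiction
\[
 \mu_{\mc{L}_\delta}(n\lambda+\lambda',\xi)=n\mu_{\mc{L}_\delta}(\lambda,\xi)+\mu_{\mc{L}_\delta}(\lambda',\gr\xi)<0\,.
\]

Now let $\mc{U}$ be quasi-compact. By Proposition~\ref{prop:gms}\,(1) the space $\MM$ corepresents the moduli functor, and its points are the S-equivalence classes. Stabilizers of closed points are reductive, so their identity components act trivially on $\mc{L}_\delta$. Their numbers of components are bounded. Hence a multiple of $\mc{L}_\delta$ descends.

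Let $\MM^{\rm s}$ be the complement of the image of the closed set of points whose stabilizer has dimension at least two. The limit along a non-trivial critical flag lies in this closed set, so all points over $\MM^{\rm s}$ are stable. A stable point is closed in $\mc{U}$, and the scalars form a maximal torus of its reductive stabilizer. Its stabilizer thus has dimension one, and by semicontinuity so do all stabilizers in its fiber. Hence the stable locus is the preimage of $\MM^{\rm s}$, and each fiber over $\MM^{\rm s}$ is a single point.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $h\delta<1$ and let $\mc{U}$ be quasi-compact. There is a constant $K$ such that for every weighted flag $(E_\bullet,\al)$ of a point $\xi\in\mc{U}$ there is a critical weighted flag $(E_\bullet,\al')$, possibly with $\al'=0$, satisfying
\[
 \sum_j|\alpha_j-\alpha'_j|\le K\mu_{\mc{L}_\delta}(E_\bullet,\al,\xi)\,.
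\]
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:deep} it suffices to treat flags whose steps have degree at least $d_1$. By Lemma~\ref{lem:PL} these give only finitely many functions $\al\mapsto\mu_{\mc{L}_\delta}(E_\bullet,\al,\xi)$. Each of them is non-negative, and linear on the cones of a finite rational subdivision of $\QQ_{\ge0}^k$. Fix generators of these cones and write $\al$ as a non-negative combination of the generators of a cone containing it. We obtain $\al'$ by keeping only the generators on which the function vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of Degrees and Weights}
Let $\mc{L}$ be a Hecke-ample line bundle. The goal of this section is a lower bound for its degree on complete families. No assumption on boundedness is made.

\subsection{Degeneration of a Family}
Let $\xi$ be a family over a smooth variety $S$ with bundle $E$. Suppose that an integral weighted flag is given over the generic point of $S$, and let $\mu$ be its value of $\mu_{\mc{L}}$. Extend the flag to saturated subsheaves $E_j\subset E$ and set $G_j:=(E_j/E_{j-1})^{\vee\vee}$. Over a big open subset of $S$ the $G_j$ are locally free, and the generic limit extends to a family $\gr\xi$ with bundle $\bigoplus G_j$. The group $\Gm$ acts on $\gr\xi$. We can therefore twist it by a line bundle $A$ on $S$, and obtain a family $\gr^A\xi$ with bundle $\bigoplus G_j\otimes A^{\otimes\gamma_j}$.

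For a prime divisor $\Gamma\subset S$ let $R:=\mc{O}_{S,\Gamma}$ and let $\Lambda_j$ be the lattice of $E_j$. The lattice $\sum_j\varpi^{\gamma_j}\Lambda_j$ defines a second extension $\xi'$ of the generic fiber over $R$. We define $\mu_\Gamma$ by $\xi'^*\mc{L}=\varpi^{-\mu_\Gamma}\xi^*\mc{L}$.

\begin{lemma}\label{lem:degeneration}
In $\operatorname{Pic}(S)\otimes\QQ$ we have
\[
 \xi^*\mc{L}=(\gr^A\xi)^*\mc{L}+\mu A+\sum_\Gamma b_\Gamma\Gamma\qquad\text{with}\quad b_\Gamma\ge\max\{0,\mu-\mu_\Gamma\}\,.
\]
\end{lemma}
\begin{proof}
Since $\Gm$ acts with weight $-\mu$, we have $(\gr^A\xi)^*\mc{L}=(\gr\xi)^*\mc{L}-\mu A$. By \eqref{eq:mu}, multiplication by $\tau^{-\mu}$ identifies $\xi^*\mc{L}$ with $(\gr\xi)^*\mc{L}$ over the generic point. Define $b_\Gamma$ by $(\gr\xi)^*\mc{L}=\varpi^{b_\Gamma}\xi^*\mc{L}$ over $R$. This gives the formula.

Apply Lemma~\ref{lem:extension} to the Rees family over $\Spec R[\tau]\setminus o$. Here $\bar{\mc{L}}=\tau^{-\mu}\xi^*\mc{L}[\tau]$. Near the generic point of $\{o\}\times X$ the sheaf $\bar{E}$ is the free module $\sum\tau^{\gamma_j}\Lambda_j[\tau]$. So the arcs $\tau=0$ and $\tau=\varpi$ give the families $\gr\xi$ and $\xi'$. By \eqref{eq:arc} the ideal $I$ has order $nb_\Gamma$ on the first arc and order $n(\mu-\mu_\Gamma)$ on the second. In particular $b_\Gamma\ge0$. As $I$ is homogeneous in $\tau$, it contains $\varpi^{nb_\Gamma}$. Hence $\mu-\mu_\Gamma\le b_\Gamma$.
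\end{proof}

\subsection{Slopes of Direct Images}
\begin{lemma}\label{lem:slopes}
Let $G$ be a vector bundle on $C\times X$ with $\mu_{\min}(G^x)\ge0$ for all $x\in X$, and let $\epsilon\in\QQ_{>0}$. Then $V_k:=\pr_{C*}G(k)$ satisfies $\mu_{\min}(V_k)\ge-\epsilon$ for $k\gg0$.
\end{lemma}
\begin{proof}
Put $\psi:=\deg+\epsilon\rk$. Let $W_k$ be the largest quotient in the Harder--Narasimhan filtration of $V_k$ all of whose slopes are less than $-\epsilon$. Then $\psi(W_k)\le0$ is the minimum of $\psi$ over all quotient sheaves of $V_k$.

Let $k$ be large and $0\ne s\in H^0(\mc{O}_X(1))$. The cokernel of $s:V_{k-1}\to V_k$ is an iterated extension of bundles $G^x$, so $\psi$ is positive on all its non-zero quotients. For the image $W'$ of $sV_{k-1}$ in $W_k$ we get
\[
 \psi(W_{k-1})\le\psi(W')\le\psi(W_k)\le0\,,
\]
where the middle inequality is strict unless $W'=W_k$. The values of $\psi$ are discrete, so $\psi(W_k)$ is eventually constant. From then on every $s\ne0$ induces a surjection $V_{k-1}\to W_k$, which factors through $W_{k-1}$ for reasons of slope. The ranks then stabilize as well, and every $s\ne0$ induces an isomorphism $W_{k-1}\to W_k$. Its determinant at a point of $C$ is a form of degree $\rk(W_k)$ on $H^0(\mc{O}_X(1))$ without non-trivial zeros. Since $h^0(\mc{O}_X(1))\ge2$, this forces $W_k=0$.
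\end{proof}

\subsection{The Main Inequality}
A family over $C$ with bundle $E$ has \emph{constant determinant} if the map $C\to\Jac^d$, $c\mapsto\det E_c$, is constant.

\begin{prop}\label{prop:nef}
Let $\xi:C\to\mc{M}$ be a family with constant determinant such that $E^x$ is semistable of degree zero for general $x\in X$. Then $\ell:=\deg\xi^*\mc{L}\ge0$.
\end{prop}
\begin{proof}
If $r=1$, a twist of $\xi$ lies in a fiber of $\mc{M}\to\Bun$ and the claim is clear. Let $r\ge2$. Passing to a multiple we assume that $\mc{L}$ is an honest line bundle.

By Langton's theorem, applied over the base $X$, there are a finite set $D\subset X$ and a bundle $\tilde{E}$ which agrees with $E$ outside $C\times D$, such that $\tilde{E}^x$ is semistable of degree zero for \emph{all} $x$. We have $\det\tilde{E}=A_0\boxtimes L_0$ with $\deg A_0=0$. Set $d_0:=\deg L_0$ and $c_2:=c_2(\tilde{E})$. For $k\gg0$ the bundle $\pr_{C*}\tilde{E}(k)$ has degree $-c_2$ by Grothendieck--Riemann--Roch. It embeds into a direct sum of bundles $\tilde{E}^x$. Thus $c_2\ge0$.

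\smallskip
i) \emph{The generic weights.} For $m\gg0$ let $Q_m$ be the variety of pairs $(c,F)$, where $F\subset\tilde{E}_c$ is a subbundle of rank $r-1$ and degree $-m$. Considering the quotients $\tilde{E}_c/F$, one sees that $Q_m$ is open in a projective bundle over $C\times\Jac^{d_0+m}$. So it is irreducible, and smooth over $C$. Every such $F$ determines a subbundle of $E_c$ with the same generic stalk. We give it the weight $1/r$, so that $(\gamma_1,\gamma_2)=(0,1)$. Over a dense open subset $Q_m^\circ$ these subbundles form a family, and $\mu_{\mc{L}}$ has a constant value $w_m\in\ZZ$. By Lemma~\ref{lem:estimate} the sequence $(w_m)$ is bounded below. We set $b_m:=w_m-w_{m-1}$.

\smallskip
ii) \emph{The parameter space.} For a bundle $F$ on $X$ of rank $r-1$ and degree $-m$ put $V:=\pr_{C*}\mc{H}om(F,\tilde{E})$. Apply Lemma~\ref{lem:slopes} to finitely many bundles of rank $r-1$ whose twists realize all degrees. We obtain numbers $\epsilon_m>0$ with $\epsilon_m\to0$, and for each $m\gg0$ a bundle $F$ such that
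\begin{itemize}
\item[(a)] $H^1(\mc{H}om(F,\tilde{E}_c)(-x-x'))=0$ for all $c\in C$ and $x,x'\in X$,
\item[(b)] $\mu_{\min}(V)\ge-\epsilon_m$.
\end{itemize}
Both conditions are open in $F$. Let $P\to C$ be the bundle of lines in $V$, and let
\[
 u:\mc{O}_P(-1)\boxtimes F\to\tilde{E}
\]
be the universal homomorphism on $P\times X$. Let $Z$ be the zero scheme of its maximal minors. By (a), $Z$ is locally a smooth pullback of the generic determinantal variety. So it is reduced of codimension two. Again by (a), the vanishing of the minors along a given divisor $x+x'$ is a condition of codimension at least four on $P$. Hence over a big open subset of $P$ the fibers of $Z$ have length at most one. It follows that $\Delta:=\pr_{P*}[Z]$ is a reduced divisor. At its generic points $u$ is injective, and the image has colength one in its saturation.

After a general deformation of $F$ we may assume in addition:
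\begin{itemize}
\item[(c)] At the generic point of $P$ the image of $u$ lies in $Q_m^\circ$. At each generic point of $\Delta$ its saturation lies in $Q_{m-1}^\circ$.
\end{itemize}
To see this, let $F$ vary in a versal family. The homomorphisms which embed a member as a subbundle form a space that is smooth over $Q_m$. Those with colength one in their saturation form a space that is smooth over the variety of colength one subsheaves of members of $Q_{m-1}$, and hence over $Q_{m-1}$. In both spaces the preimage of the respective dense open subset is dense. This remains true over a general point of the versal family.

Let $\zeta$ and $f$ be the numerical classes of $\mc{O}_P(1)$ and of a fiber of $P\to C$. By Porteous' formula $[Z]=c_2(\tilde{E}-\mc{O}_P(-1)\boxtimes F)$. If $\eta$ is the class of a point of $X$, this is the term of degree two in
\[
 (1+d_0\eta+c_2f\eta)\big((1-\zeta)^{-(r-1)}+m\eta(1-\zeta)^{-r}\big)\,.
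\]
With $\kappa:=(r-1)d_0/r$ we find
\begin{equation}\label{eq:Delta}
 \Delta\equiv r(m+\kappa)\zeta+c_2f\,.
\end{equation}

\smallskip
iii) \emph{The degeneration.} Pull $\xi$ back to $P$. We apply Lemma~\ref{lem:degeneration} to the flag defined by $u$, for which $\mu=w_m$, and to $A:=\mc{O}_P(-r)\otimes A_0^{-1}$. Since $Z$ has codimension two, outside $P\times D$ we have
\[
 G_1=\mc{O}_P(-1)\boxtimes F\,,\qquad G_2\otimes A=\mc{O}_P(-1)\boxtimes(L_0\otimes\det F^\vee)\,.
\]
After tensoring with $\mc{O}_P(1)$, the bundle of $\gr^A\xi$ is therefore a subsheaf of a constant bundle, and the quotient is supported over $D$. So this family factors through a fiber of some $\mc{M}\times_{\Bun}\Quot_{F'}\to\Sym^eX$. As $\mc{L}$ is ample there, $(\gr^A\xi)^*\mc{L}$ is represented by an effective $\QQ$-divisor on $P$.

Next we show that $\mu_\Gamma=w_{m-1}$ for each component $\Gamma$ of $\Delta$. This may be checked over the completion $\hat{R}$ of $\mc{O}_{P,\Gamma}$. The lattice $\Lambda_1+\varpi\Lambda_2$ of $\xi'$ only depends on $\Lambda_1$ modulo $\varpi$, that is, on the saturation of the image of $u$ over the closed point. By (c) this saturation is a point of $Q_{m-1}^\circ$. Since $Q_{m-1}^\circ$ is smooth over $C$, the point extends to a $C$-morphism $\Spec\hat{R}\to Q_{m-1}^\circ$. We get a subbundle of $E$ over $\hat{R}$ with the constant weight $w_{m-1}$. By Lemma~\ref{lem:PL} its Rees family exists over all of $\Spec\hat{R}[\tau]$, where $\mc{L}$ is generated by $\tau^{-w_{m-1}}\xi^*\mc{L}$. The restriction to $\tau=\varpi$ is $\xi'$. This proves $\mu_\Gamma=w_{m-1}$, and so $b_\Gamma\ge b_m$.

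By Lemma~\ref{lem:degeneration} and \eqref{eq:Delta} the class
\[
 \ell f+rw_m\zeta-b_m\Delta\equiv(\ell-b_mc_2)f+e_m\zeta\,,\qquad e_m:=r\big(w_m-(m+\kappa)b_m\big)\,,
\]
contains an effective $\QQ$-divisor. Hence $e_m\ge0$, and for some $n>0$ there is a non-zero homomorphism from $\Sym^{ne_m}V$ to a line bundle of degree $n(\ell-b_mc_2)$. Together with (b) this yields
\begin{equation}\label{eq:key}
 \ell\ge b_mc_2-e_m\epsilon_m\,.
\end{equation}

\smallskip
iv) \emph{The choice of $m$.} The inequality $e_m\ge0$ is equivalent to
\[
 \frac{w_m}{m+\kappa}\le\frac{w_{m-1}}{m-1+\kappa}\,,
\]
and also to $b_m\le w_m/(m+\kappa)$. So the integers $b_m$ are bounded above. Let $b:=\limsup b_m$. We have $b\ge0$, because $(w_m)$ is bounded below. Since $b_m\le b$ for all large $m$, the sequence $w_m-bm$ is bounded above. Therefore $e_m$ is bounded along the infinitely many $m$ with $b_m=b$. Letting $m$ tend to infinity through these values, \eqref{eq:key} gives $\ell\ge bc_2\ge0$.
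\end{proof}

Now let $\xi:C\to\mc{M}$ be any family. There are saturated subsheaves $E_j\subset E$ which induce the Harder--Narasimhan filtration of $E^x$ for general $x\in X$. Let $s_1>\dots>s_{k+1}$ be the slopes of its quotients and put $\alpha_j:=(s_j-s_{j+1})/r$. Restricting to a general point $c\in C$ we get a weighted flag $(E_{\bullet,c},\al)$ of $E_c$, which we call the \emph{canonical flag} of the family.

\begin{thm}\label{thm:inequality}
For every family $\xi:C\to\mc{M}$ with constant determinant the canonical flag satisfies
\[
 \deg\xi^*\mc{L}\ge\mu_{\mc{L}}(E_{\bullet,c},\al,\xi_c)\,.
\]
\end{thm}
\begin{proof}
A finite cover of $C$ multiplies both sides by its degree. So we may assume that the $s_j$ are integers and, after twisting $E$, that $s_1=0$. Then $\gamma_j=-s_j$. For a line bundle $A$ of degree one the family $\gr^A\xi$ satisfies the assumptions of Proposition~\ref{prop:nef}. The claim now follows from Lemma~\ref{lem:degeneration}.
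\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main_thm}}
\label{sec:proof}
Suppose that $h\delta<1$ and that $\mc{U}$ is quasi-compact. Let $L$ be the line bundle on $\MM$ induced by $\mc{L}_\delta$. We first show that curves in $\MM$ lift to families whose numerical invariants are controlled by $L$. Then we verify the Nakai--Moishezon criterion.

\subsection{Lifting Curves}
Fix $m$ such that $E(m)$ is globally generated and $H^1(E(m))=0$ for all points of $\mc{U}$.

\begin{prop}\label{prop:lift}
There is a constant $K$ with the following property. After a finite cover, every morphism $C\to\MM$ with constant determinant lifts to a family $\xi:C\to\mc{U}$ such that $\ell:=\deg\xi^*\mc{L}_\delta\ge0$, $\deg E^x=0$, and both $\deg\xi^*\mc{D}$ and all Harder--Narasimhan slopes of $\mc{Y}:=\pr_{C*}E(m)$ have absolute value at most $K\ell$.
\end{prop}
\begin{proof}
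We write $O(\ell)$ for quantities whose absolute value is bounded by a multiple of $\ell$ that does not depend on the curve. Such bounds are preserved by finite covers.

Take a lift $\xi$ as in Proposition~\ref{prop:gms}\,(4), with canonical flag $(E_{\bullet,c},\al)$. Theorem~\ref{thm:inequality} and semistability give $\ell\ge\mu_{\mc{L}_\delta}(E_{\bullet,c},\al,\xi_c)\ge0$. By Lemma~\ref{lem:critical} there are critical weights $\al'$ with $\al-\al'=O(\ell)$. After a cover they are integral, and by Lemma~\ref{lem:PL} they are also critical over the generic point of $C$. By Propositions~\ref{prop:proper} and~\ref{prop:gms}\,(3) the Rees family of $\al'$ extends to a morphism $C\times\Theta\to\mc{U}$. Hence its limit $\gr\xi$ is another lift of $C\to\MM$. So is $\gr^A\xi$, which is locally isomorphic to $\gr\xi$.

Let $\deg A=1$. Over a general $x\in X$ the bundle of $\gr^A\xi$ has a filtration with semistable quotients of slopes $s_j+\gamma'_j$. Consecutive slopes differ by $r(\alpha_j-\alpha'_j)=O(\ell)$. We replace $\xi$ by this lift, and arrange $\deg E^x=0$ by a further cover and a twist. Now the slopes of a general $E^x$, and hence the weights of the canonical flag, are $O(\ell)$.

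Write $\mc{L}_\delta=\mc{L}'+\epsilon\mc{D}$ as in \eqref{eq:split}. Apply Theorem~\ref{thm:inequality} and Lemma~\ref{lem:estimate} to $\mc{L}'$ on $\mc{M}$ and to $\mc{D}$ on $\Bun$. They show that $\deg\xi^*\mc{L}'$ and $\epsilon\deg\xi^*\mc{D}$ are bounded below by a fixed multiple of $-\ell$. Their sum is $\ell$, so both are $O(\ell)$. By \eqref{eq:degD} we get $\deg\mc{Y}=O(\ell)$. Finally, $\mc{Y}$ embeds into a sum of bundles $E^x$ with $x$ general, so $\mu_{\max}(\mc{Y})$ is at most a fixed multiple of $\ell$. Since the rank of $\mc{Y}$ is fixed, all its slopes are $O(\ell)$.
\end{proof}

\subsection{Ampleness}
\begin{prop}\label{prop:big}
If $W$ is an integral closed subspace of dimension $n>0$ of a fiber of $\MM\to\Jac^d$, then $L^n\cdot W>0$.
\end{prop}
\begin{proof}
We have $\mc{U}=[T/G]$, where $T$ parameterizes semistable decorated bundles with a basis of $H^0(E(m))$ and $G$ is a general linear group. The scheme $T$ is quasi-projective over a Quot scheme. A suitable positive combination $\mc{A}$ of $\mc{L}_\delta$ and $\det R\Gamma(E(m'))$, $m'\gg0$, is therefore a $G$-linearized ample line bundle on $T$.

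By Chow's lemma there is a projective variety $W'$ with a projective morphism $W'\to W$ which is an isomorphism over a dense open subset $W^\circ$. Let $H$ be ample on $W'$ and let $q:T\times_{\MM}W'\to T$ be the projection. The sheaf $q_*H^{-1}$ is coherent and $G$-linearized. So there are a finite-dimensional representation $B$ of $G$, an integer $k$, and an equivariant surjection $B\otimes\mc{A}^{-k}\to q_*H^{-1}$. The adjoint homomorphism $B\otimes\mc{A}^{-k}\to H^{-1}$ is surjective over $W^\circ$.

Let $C\to W'$ be a curve meeting $W^\circ$. After a cover, choose a lift $\xi$ as in Proposition~\ref{prop:lift}. We obtain a non-zero homomorphism $\mc{Y}_B\to\xi^*\mc{A}^{k}\otimes H^{-1}$ from the bundle associated with $\mc{Y}$ and $B$. Hence
\[
 H\cdot C\le k\deg\xi^*\mc{A}-\mu_{\min}(\mc{Y}_B)\le K'\,L\cdot C
\]
with a constant $K'>0$ independent of $C$.

By Proposition~\ref{prop:lift} the class $L$ is nef on $W'$. We apply the last inequality to general complete intersections of multiples of the ample classes $L+tH$ and $H$, and let $t\to0$. This gives $L^i\cdot H^{n-i}\le K'L^{i+1}\cdot H^{n-i-1}$ for $0\le i<n$. Thus $K'^nL^n\ge H^n>0$.
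\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Openness was shown in Proposition~\ref{prop:proper}. The morphism to a good moduli space is quasi-compact by definition, so quasi-compactness of $\mc{U}$ is necessary. If the weights are bounded, every subbundle $F$ of a semistable decorated bundle satisfies $r\deg F\le d\rk F+\delta K$. The bundles are then bounded, and $\mc{U}$ is quasi-compact.

Let $\mc{U}$ be quasi-compact and let $\MM$ be the proper algebraic space of Proposition~\ref{prop:proper}. A line bundle on a proper algebraic space is ample if its top self-intersection number on every integral closed subspace is positive \cite[Theorem 3.11]{Kollar}. By Proposition~\ref{prop:big}, $L$ is ample on each fiber of the proper morphism $\MM\to\Jac^d$, and hence relatively ample. Since $\Jac^d$ is projective, $\MM$ is a projective scheme. The remaining assertions are contained in Proposition~\ref{prop:proper}.
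\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
Decorations can be combined: the fiber product of decorations $(\mc{M}_i,\mc{N}_i)$ over $\Bun$, with the line bundle $\sum\delta_i\mc{N}_i$, has Hecke constant at most $\sum\delta_ih_i$. Passing to a closed substack or to a reduced finite cover does not increase the Hecke constant. These operations preserve boundedness of the weights.

The following observation serves to estimate $h$. On a Hecke curve $\det E$ is pulled back from $X$. For $m\gg0$ the bundle $\mc{Y}=\pr_{C*}E(m)$ is a subsheaf of a trivial bundle. By \eqref{eq:degD} we therefore have
\begin{equation}\label{eq:quotient}
 \deg Q\ge-\deg_C\mc{D}\qquad\text{for every quotient }Q\text{ of }\mc{Y}\,.
\end{equation}

\subsection{Decorated Swamps}
Let $\rho$ and $\sigma$ be homogeneous representations of $\GL(r)$. As in \cite{Beck}, realize $\sigma$ as a summand of $((\CC^r)^{\otimes a_2})^{\oplus b_2}\otimes\det^{-c_2}$. Put
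\[
 h_\sigma:=\max\{\chi_i-\chi_j\,|\,\chi\in\ZZ^r\text{ a weight of }\sigma,\ 1\le i,j\le r\}\le a_2\,.
\]

\begin{cor}\label{cor:swamps}
For all $\delta_1>0$ and all $\delta_2>0$ with $h_\sigma\delta_2<1$ the \textup{(}projective\textup{)} coarse moduli space of $(\delta_1,\delta_2)$-\textup{(}semi-\textup{)}stable decorated swamps of type $(d,l)$ exists.
\end{cor}
\begin{proof}
Let $\mc{P}$ be the Poincar\'e bundle on $\Jac^l\times X$ which is trivial over $x_0$. On the stack $\mc{M}$ of decorated swamps there are tautological homomorphisms $\phi:E_\rho\to\mc{P}\otimes N_1$ and $s:E_{\sigma|\{x_0\}}\to N_2$. Set $\mc{N}:=\delta_1N_1+\delta_2N_2+H$ with $H$ ample on $\Jac^l$. The functions $\mu_{N_1}$ and $\mu_{N_2}$ are the functions $\mu_1$ and $\mu_2$ of \cite[\S3.2]{Beck}, and $\mu_H=0$. So the weights are bounded, and for $\delta=1$ we recover Beck's notions of stability and S-equivalence.

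Consider a Hecke curve. For general $x$ the bundle $E_\rho^x$ is trivial, $\phi^x\ne0$, and $\mc{P}^x$ has degree zero. Hence $\deg N_1\ge0$. In particular $N_1$ is nef on the fibers of $\mc{M}\to\Bun$. As $\delta_1N_1+\delta_2N_2$ is relatively ample over $\Bun\times\Jac^l$, it follows that $\mc{N}$ is relatively ample over $\Bun$. The Harder--Narasimhan slopes of $E^{x_0}$ have sum zero, and by \eqref{eq:quotient} the negative ones have sum at least $-\deg\mc{D}$. Thus
\[
 \deg N_2\ge\mu_{\min}(E^{x_0}_\sigma)\ge-h_\sigma\deg\mc{D}\,.
\]
So $h\le h_\sigma\delta_2$, and Theorem~\ref{main_thm} applies.
\end{proof}

\begin{rem}
For $\sigma=\bigwedge^k\CC^r$ with $0<k<r$ one has $h_\sigma=1$ and $a_2\ge k$. For the adjoint representation one has $h_\sigma\le2$ and $a_2\ge r$ if $r\ge2$. The Hecke constant of $(\PP(E_{\sigma|\{x_0\}}),N_2)$ is exactly $h_\sigma$. Indeed, for $r\ge2$ the elementary modifications at $x_0$ of a rank two summand form a Hecke curve $\PP^1$ with $\deg\mc{D}=1$ and $E^{x_0}\cong\mc{O}(1)\oplus\mc{O}^{\oplus r-2}\oplus\mc{O}(-1)$. On this curve $E_\sigma^{x_0}$ has the quotient $\mc{O}(-h_\sigma)$.
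\end{rem}

\subsection{Decorations on Powers of the Curve}
Let $\mc{K}$ be any coherent sheaf on $X^n$. Let $\rho_1,\dots,\rho_n$ be homogeneous representations, where $\rho_i$ is realized as above with $a_i$ tensor factors. The non-zero homomorphisms
\[
 \phi:E_{\rho_1}\boxtimes\dots\boxtimes E_{\rho_n}\to\mc{K}
\]
up to scalars form a decoration, with the tautological line bundle $N$. Its weights are bounded, because the weight on $N$ at a graded point is a weight of the exterior product. For a point $y\in X^n$ let $a(y)$ be the sum of the $a_i$ over those $i$ for which $\pr_i(y)$ is a closed point of $X$. Let $a(\mc{K})$ be the maximum of $a(y)$ over the associated points of $\mc{K}$.

\begin{cor}\label{cor:powers}
This decoration has $h\le a(\mc{K})$. Hence the projective moduli space of $\delta$-semistable pairs $(E,\phi)$ exists for $a(\mc{K})\delta<1$.
\end{cor}
\begin{proof}
Consider a Hecke curve whose bundle is trivial on $C\times U$. The image of $\phi$ in $N\boxtimes\mc{K}$ is non-zero at the generic point of $C\times\overline{\{y\}}$ for some associated point $y$ of $\mc{K}$. If $\pr_i(y)$ is closed, we write $E_{\rho_i}$ as a quotient of a sum of copies of $\mc{Y}^{\otimes a_i}\boxtimes L_i$, where $L_i$ is a line bundle on $X$. Otherwise we map a sum of copies of some $\mc{O}_C\boxtimes L_i$ to $E_{\rho_i}$, surjectively over $C\times U$. The composition with $\phi$ is non-zero and yields a non-zero homomorphism $\mc{Y}^{\otimes a(y)}\to N$. By \eqref{eq:quotient} we get $\deg N\ge a(y)\mu_{\min}(\mc{Y})\ge-a(y)\deg\mc{D}$.
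\end{proof}

We mention three cases.
\begin{itemize}
\item Let $\Delta_X\subset X^2$ be the diagonal and $\mc{K}=(\omega_X\boxtimes L)((k+1)\Delta_X)_{|(k+1)\Delta_X}$. Then $\phi$ is a differential operator $E_{\rho_1}\to E_{\rho_2}^\vee\otimes L$ of order at most $k$. Here $a(\mc{K})=0$, so every $\delta>0$ is allowed.
\item Let $g_1,g_2:C\to X$ be finite morphisms and $\mc{K}=(g_1,g_2)_*L$ for a line bundle $L$ on $C$. Then $\phi$ is a homomorphism $g_1^*E_{\rho_1}\to g_2^*E_{\rho_2}^\vee\otimes L$. Again every $\delta>0$ is allowed.
\item Let $D$ be an effective divisor, not necessarily reduced, let $\mc{K}=\mc{O}_{D^n}$, and let all $\rho_i$ be the standard representation. Then $\phi$ is a $\CC$-multilinear form on $H^0(E_{|D})$, and $h\le n$. Through the Pl\"ucker embedding this includes arbitrary flags of subspaces of $H^0(E_{|D})$.
\end{itemize}

\subsection{Optimality of the Bound}
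Let $(\mc{M},\mc{N})$ be a decoration with bounded weights. For a line bundle $L$ on $X$ we add a swamp structure $\phi:E^{\oplus r}\to L$ with tautological bundle $N_1$, and consider stability with respect to $\mc{L}:=\mc{D}+\delta_1N_1+\delta\mc{N}$. By Corollary~\ref{cor:powers} the added decoration has Hecke constant zero. So for $h\delta<1$ Theorem~\ref{main_thm} applies for all $L$ and $\delta_1$.

\begin{prop}\label{prop:sharp}
If $h\delta>1$, then for suitable $L$ and all large $\delta_1$ there is a family of stable objects over a projective curve, with constant determinant, on which $\mc{L}$ has negative degree. In particular Theorem~\ref{main_thm}\,\textup{(2)} fails.
\end{prop}
\begin{proof}
By the definition of $h$ there is a Hecke curve with $\deg\mc{L}_\delta<0$. A trivialization over $C\times U$ extends to a homomorphism $E\to L^{\oplus r}$ for some $L$. It is injective on every $E_c$ and defines a family of swamps with trivial $N_1$. So $\deg\mc{L}<0$. Injectivity gives
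\[
 \mu_{N_1}(E_\bullet,\al,\phi_c)=\sum_j\alpha_j(r-\rk E_j)\ge|\al|\,.
\]
The bundles $E_c$ are bounded and so are the weights of $\mc{N}$. Hence $M+\delta\mu_{\mc{N}}\ge-K|\al|$ for a constant $K$, and all members of the family are stable for $\delta_1>K$.
\end{proof}

\begin{rem}
We make no claim for $h\delta=1$. Quasi-compactness of $\mc{U}$ is not automatic for $r\ge2$. To see this, restrict the decoration $\phi:E^{\oplus r}\to L_k$ to the closed substack where $\mu_{\max}(E)\ge k$. If $\deg L_k$ is large and $\mc{N}$ is a large multiple of $N_1$, the argument above produces stable points. The disjoint union over all $k\ge0$ is a decoration with $h=0$ whose semistable objects are unbounded. We do not know whether this can happen for irreducible $\mc{M}$ and $h\delta<1$.
\end{rem}

\end{document}
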